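\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\zz}{\hat{\bf z}}
\newcommand{\dd}{\hat{\bf d}}
\newcommand{\R}{{\bf R}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Mutual Non-Dissipative Force between Line Vortices in a Clean Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-dissipative force on an isolated vortex in a clean BCS superconductor is the Magnus force. We calculate the corresponding force in a cluster of vortices, where quasiparticles tunnel between the cores. We work to leading order in $1/k_F\xi$ and at any ratio of the temperature to the core level spacing. The force is no longer local: out to separations of about $(\xi/2)\ln k_F\xi$, a moving vortex exerts on its neighbours a force comparable to the Magnus force itself. A Berry phase calculation gives the whole force tensor of $N$ like vortices at any tunnelling strength. For a pair, the Magnus coefficient of the relative motion is multiplied by a factor $\eta$ that we obtain in closed form. For distinct but strongly coupled cores, $\eta=1-8/\pi^2$ whatever the gap profile, apart from narrow resonances at low temperature. A second, independent calculation uses the momentum balance of the cores. It gives the same $\eta$, identifies the mutual force with the second derivative of the tunnelling energy, and extends the result to a vortex--antivortex pair.
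\end{abstract}

\maketitle

Following the Berry phase argument of Ao and Thouless \cite{at}, Gaitan \cite{gai} derived from BCS theory the Nozi\`eres--Vinen force on a single vortex at $T=0$,
\begin{equation}
{\bf F}_{nd}=\pi\rho_s w\,\zz\times(\dot\R-{\bf v}_s). \label{one}
\end{equation}
Here $\rho_s$ is the electron density, $w=\pm1$ the winding number, $\R$ the vortex position and ${\bf v}_s$ the applied superflow, and $\hbar=k_B=1$. The transverse force was later obtained without a model of the core \cite{tan}. It is reduced when the core states relax to the lattice, but the reduction disappears in the collisionless limit \cite{kop,sto}. All these results concern an isolated vortex. For several vortices, Haldane and Wu \cite{hw} found a mutual Berry phase caused by the depletion of the density, which is small in the BCS limit. Treatments of that effect by the Bogoliubov equation \cite{dz} assume that the bound states of different cores do not overlap. Mel'nikov, Silaev and Ryzhov \cite{ms,mrs} showed, however, that these states are hybridized up to a separation $d_c\simeq(\xi/2)\ln k_F\xi$, and they found the resulting spectrum. Transitions between the same states account for the whole transverse force on one vortex \cite{az}. To our knowledge, the effect of hybridization on eqn.~(\ref{one}) has not been calculated.

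We report two calculations of it here. The first gives the Berry curvature of any cluster of like vortices [eqns.~(\ref{main}) and (\ref{orbit})]. For a pair, it replaces eqn.~(\ref{one}) by
\begin{equation}
{\bf F}_{nd,1}=\pi\rho_s w\,\zz\times\Big[\dot\R_1-{\bf v}_s-\frac{1-\eta}{2}\,(\dot\R_1-\dot\R_2)\Big], \label{two}
\end{equation}
with $\eta$ given by eqn.~(\ref{eta}). The second follows the momentum exchanged between the cores and covers both signs of the winding numbers [eqn.~(\ref{both})]. The core Hamiltonian and the spectrum of a like pair are known \cite{sto,ms,mrs}, and we recall their derivation. The forces are the new result.

As in Ref.~\onlinecite{gai}, we use the Bogoliubov equation with a prescribed gap function that is carried along by its zeros $\R_j$. An example is a product of single-vortex profiles of modulus $\Delta_0(r)$. We first treat a layer with Fermi momentum $k$ and Fermi velocity $v$, so that $\pi\rho_s=k^2/2$ and $\xi=v/\Delta_0(\infty)$. Line vortices will follow by summing over $k_z$. We assume that: (i) $k\xi\gg1$; (ii) there are no impurities; (iii) the cluster is much smaller than the London depth, so that the vector potential can be dropped; (iv) the ratio of $T$ to the core level spacing $\omega_0$ is arbitrary but fixed as $k\xi\to\infty$; and (v) the motion is adiabatic and collisionless. By (v), the levels keep the Fermi occupations $f_n=f(E_n)$ of the equilibrium state about which the response is computed. We set ${\bf v}_s=0$; Galilean invariance restores it through $\dot\R_j\to\dot\R_j-{\bf v}_s$.

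Let $R^a$ denote the $2N$ vortex coordinates. To first order in the velocities, the force is the static term $-\sum_nf_n\partial_aE_n$ plus the non-dissipative term $\Omega_{ab}\dot R^b$, where \cite{ber}
\begin{equation}
\Omega_{ab}=i\sum_{n,m}(f_n-f_m)\,\langle\partial_an|m\rangle\langle m|\partial_bn\rangle . \label{kubo}
\end{equation}
The sum runs over Bogoliubov eigenstates of both signs of the energy.

A quasiparticle with momentum near $k{\bf n}$, where ${\bf n}=(\cos\theta,\sin\theta)$, travels on a straight line labelled by $\theta$ and by its angular momentum $L$. Its envelope along the line is governed by the Andreev Hamiltonian $-iv\tau_3\partial_x+\tau_1{\rm Re}\,\Delta-\tau_2{\rm Im}\,\Delta$. The line passes through $\R_j$ when $L$ equals
\[
\ell_j(\theta)=k\,\zz\cdot(\R_j\times{\bf n}).
\]
The gap then changes sign at the vortex and binds a zero mode $\Lambda^{-1/2}e^{-K(|x|)}$, with $K(x)=\int_0^x\Delta_0\,dr/v$ and $\Lambda=2\int_0^\infty e^{-2K}dx$. To first order in the displacement of the line, this mode has energy $-w_j\omega_0(L-\ell_j)$, where \cite{cdm}
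\[
\omega_0=\frac{2}{k\Lambda}\int_0^\infty\frac{\Delta_0(x)}{x}\,e^{-2K(x)}dx\sim\frac{\Delta_0(\infty)}{k\xi}.
\]
A line through two vortices a distance $d\gg\xi$ apart carries two such modes. Their coupling is $v$ times the product of their amplitudes at the midpoint, $|g_{12}|\simeq(v/\Lambda)e^{-2K(d/2)}\sim\Delta_0e^{-d/\xi}$. Projecting on these modes and quantizing $L$ gives the core Hamiltonian \cite{sto,ms,mrs}
\begin{equation}
H=-\omega_0\sum_jw_j\Pi_j\,[L-\ell_j(\theta)]+g(\theta),\qquad L=-i\partial_\theta . \label{ham}
\end{equation}
It acts on antiperiodic $N$-component functions of $\theta$, and $\Pi_j$ projects on the $j$th component. The matrix $g$ is smooth, Hermitian and off-diagonal. It depends only on the relative positions and is concentrated near the directions of the bonds. Particle--hole symmetry requires $g(\theta+\pi)=-g^*(\theta)$.

The Hamiltonian (\ref{ham}) will give $\Omega\sim k^2$, and the terms it omits are of lower order. Transitions of energy $\Delta_0$ or more contribute $O(\xi^{-2})$ for each of the $O(k\xi)$ lines that cross a core, and the contribution of more distant lines falls as the inverse square of the impact parameter. Their relative size is therefore $1/k\xi$. The same holds for the dependence of the zero modes on the $\R_j$, since they vary on the scale $\xi$ rather than $1/k$. Finally, the superflow of a neighbour shifts the zero-energy line by a distance $O(\xi^2/d)$. This changes $\partial_a\ell_j$ by a fraction $O(\xi^2/d^2)$ and adds a slowly varying term to the phase $\chi$ defined below. Overlapping cores, $d\lesssim\xi$, will be treated separately.

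We now evaluate eqn.~(\ref{kubo}) exactly for the Hamiltonian (\ref{ham}) with $N$ like vortices. We take $w_j=-1$; the other sign follows by reflection. Then $H=\omega_0(L+M)$, with $M(\theta)=g/\omega_0-\sum_j\ell_j\Pi_j$. Let $U(\theta)$ be the unitary solution of $i\partial_\theta U=MU$ with $U(0)=1$. Choose a unitary $V$ and a diagonal matrix $\lambda$, with $|\lambda_\alpha|\le1/2$, such that $U(2\pi)V=Ve^{-2\pi i\lambda}$. The matrix
\[
u(\theta)=U(\theta)\,V\,e^{i\lambda\theta}
\]
is periodic and satisfies $u^{-1}(L+M)u=L+\lambda$. The eigenstates of $H$ are thus the columns of $u$ times $e^{i\mu\theta}/\sqrt{2\pi}$, with $\mu$ a half-integer. They form $N$ ladders of energies $\omega_0(\mu+\lambda_\alpha)$. We work where $V$ and $\lambda$ are smooth in the coordinates and, if $T=0$, where no level lies at zero energy.

Define $A_a=iu^{-1}\partial_au$, with Fourier coefficients $A_a^{(l)}$. For $n=(\mu,\alpha)$ and $m=(\mu-l,\beta)$, the product of matrix elements in eqn.~(\ref{kubo}) is $(A_a^{(l)})_{\alpha\beta}(A_b^{(-l)})_{\beta\alpha}$, which does not depend on $\mu$. The sum over $\mu$ telescopes:
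\[
\sum_\mu(f_n-f_m)=-l+s(\lambda_\alpha)-s(\lambda_\beta),\qquad
s(\lambda)=\sum_\mu\big[f(\omega_0\mu+\omega_0\lambda)-f(\omega_0\mu)\big].
\]
The sum over $l$ converges absolutely because $u$ is smooth. Writing $\langle\cdots\rangle$ for the average over $\theta$, we obtain
\begin{equation}
\Omega_{ab}=\Big\langle\Tr\Big(A_a\,\partial_\theta A_b+i\,s(\lambda)\,[A_a,A_b]\Big)\Big\rangle . \label{main}
\end{equation}
The first term is the familiar cocycle of the loop group of $U(N)$ \cite{ps}. All the temperature dependence is in $s$. Poisson summation gives
\begin{equation}
S(\lambda)\equiv\lambda+s(\lambda)=\frac{\nu}{\pi}\sum_{p\ge1}(-1)^{p+1}\,\frac{\sin2\pi p\lambda}{\sinh p\nu},\qquad \nu=\frac{2\pi^2T}{\omega_0}. \label{S}
\end{equation}
Thus $S=\lambda$ at $T=0$, while $|S|<10^{-3}$ already at $T=\omega_0/2$.

Equation~(\ref{main}) contains eqn.~(\ref{one}) as a sum rule. A rigid shift $(X,Y)$ of the cluster multiplies $u$ by the scalar $e^{-ik(X\cos\theta+Y\sin\theta)}$, so that $A_X=k\cos\theta$ and $A_Y=k\sin\theta$. Since $\Tr M=-\sum_j\ell_j$, the determinant of $u$ gives $\Tr A_b=k{\bf n}\cdot\partial_b\sum_j\R_j$ up to a term independent of $\theta$. Hence
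\[
\Omega_{XY_j}=-\Omega_{YX_j}=k^2/2=\pi\rho_s,\qquad \Omega_{XX_j}=\Omega_{YY_j}=0 .
\]
The total force on the cluster is the sum of the forces (\ref{one}). Tunnelling only redistributes it among the vortices.

For a pair, write $\R_1-\R_2=d\,(\cos\varphi,\sin\varphi)$ and put the midpoint at the origin. The sum rule fixes every component of $\Omega$ except $\Omega_{d\varphi}$, which equals $k^2d/4$ for independent vortices. Setting $\Omega_{d\varphi}=\eta\,k^2d/4$ gives eqn.~(\ref{two}), and it remains to find $\eta$. We have
\[
M=-\tfrac12kd\,\sin(\theta-\varphi)\,\sigma_3+g/\omega_0 .
\]
This matrix is traceless, so the two ladders have opposite offsets, which from now on we call $\pm\lambda$.

By rotational symmetry we may take $u$ to depend on $\theta-\varphi$. Then $A_\varphi=-A_\theta$, where
\[
A_\theta=iu^{-1}\partial_\theta u=u^{-1}Mu-\lambda\sigma_3 .
\]
The definitions imply $\partial_dA_\theta-\partial_\theta A_d=i[A_d,A_\theta]$. We integrate the first term of eqn.~(\ref{main}) by parts and use this identity in both terms. Since $s$ is odd, the result is
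\[
\Omega_{d\varphi}=\tfrac12\,\partial_d\langle\Tr A_\theta^2\rangle-s(\lambda)\,\partial_d\langle\Tr\sigma_3A_\theta\rangle .
\]
Let $D$ denote the derivative with respect to $\zeta$, at $\zeta=1$, under the scaling $M\to\zeta M$. By the Hellmann--Feynman theorem, the diagonal elements of $\langle u^{-1}Mu\rangle$ are $\pm D\lambda$. Therefore
\[
\langle\Tr A_\theta^2\rangle=\frac{k^2d^2}{4}+\frac{2\langle|g_{12}|^2\rangle}{\omega_0^2}-4\lambda D\lambda+2\lambda^2,\qquad
\langle\Tr\sigma_3A_\theta\rangle=2(D\lambda-\lambda),
\]
and, still without approximation,
\begin{equation}
\Omega_{d\varphi}=\frac{k^2d}{4}+\frac{\partial_d\langle|g_{12}|^2\rangle}{\omega_0^2}-2\,(\partial_d\lambda)\,D\lambda-2S(\lambda)\,\partial_d(D\lambda-\lambda). \label{exact}
\end{equation}

To find $\lambda$, set $\varphi=0$ and let ${\cal U}\in SU(2)$ be the transfer matrix from $\theta=-\pi/2$ to $\pi/2$. Particle--hole symmetry gives $M(\theta+\pi)=-M^*(\theta)=\sigma_2M(\theta)\sigma_2$. The transfer matrix of a full turn is then $-(i\sigma_2{\cal U})^2$. Its eigenvalues are $e^{\mp2\pi i\lambda}$ when $\Tr(i\sigma_2{\cal U})=2\sin\pi\lambda$. Writing ${\cal U}_{21}=it\,e^{-i\chi}$ with $0\le t\le1$, we find
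\begin{equation}
\sin\pi\lambda=t\sin\chi . \label{spec}
\end{equation}
The half turn contains a single crossing, at $\theta=0$, where $M\simeq-(kd\,\theta/2)\sigma_3+g(0)/\omega_0$. The Landau--Zener formula gives the probability of staying in the same core:
\begin{equation}
W\equiv1-t^2=e^{-\Gamma},\qquad \Gamma=\frac{2\pi|g_{12}(0)|^2}{\omega_0^2\,kd}\sim\frac{k\xi^2}{d}\,e^{-2d/\xi}. \label{lz}
\end{equation}
The condition $\Gamma=1$ defines $d_c$. A quasiparticle that changes cores collects a phase $kd/2$ on each side of the crossing, so $\chi=kd+\delta$. The remainder $\delta$ contains the Stokes phase and the level repulsion, which is of order $\Gamma$ times a logarithm. Equations~(\ref{spec}) and (\ref{lz}) are the spectrum of Ref.~\onlinecite{mrs}.

For $d\gg\xi$, both $t$ and $\delta$ vary slowly compared with $kd$. In eqn.~(\ref{exact}) we may therefore put $\partial_d\lambda=k\lambda'$ and $D\lambda=kd\,\lambda'$, where a prime denotes $\partial/\partial\chi$ at fixed $t$. The term in $\langle|g_{12}|^2\rangle$ is smaller than $k^2d$ by a factor of at most $e^{-2d/\xi}$. We arrive at
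\begin{equation}
\eta=1-8\big[\lambda'^2+S(\lambda)\lambda''\big],\qquad \lambda=\frac1\pi\arcsin(t\sin\chi), \label{eta}
\end{equation}
for every $t$ and every $T/\omega_0$. The two limits of eqn.~(\ref{S}) give
\begin{align}
\eta&=1-\frac{4}{\pi^2}\,\frac{\partial^2}{\partial\chi^2}\arcsin^2(t\sin\chi) && (T=0), \label{cold}\\
\eta&=1-\frac{8}{\pi^2}\,\frac{t^2\cos^2\chi}{1-t^2\sin^2\chi} && (T\gtrsim\omega_0/2). \label{hot}
\end{align}
Since $\lambda\lambda''\le0$ and $|\lambda'|\le t/\pi$, both expressions obey $\eta\ge1-8t^2/\pi^2$, with equality at $\sin\chi=0$.

For $d\gg d_c$ we have $t\to0$ and recover eqn.~(\ref{one}). For $\Gamma\gg1$ we have $t\to1$, and
\begin{equation}
\eta\to1-\frac{8}{\pi^2}\approx0.19 \label{univ}
\end{equation}
outside windows of width $\sqrt W$ around $\cos\chi=0$. The gap profile has dropped out. By eqn.~(\ref{two}), a vortex held at rest then receives the fraction $4/\pi^2\approx0.41$ of the Magnus force of its moving partner.

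The windows are avoided crossings at the Fermi level. At $T=0$, $\eta$ peaks there at $1+8t\arcsin t/(\pi^2\sqrt W)$, and its average over $\chi$ is exactly one. Thermal occupation removes the peaks. The average of $(1-t^2\sin^2\chi)^{-1}$ over $\chi$ is $W^{-1/2}$, so the average of eqn.~(\ref{hot}) is $1-(8/\pi^2)(1-\sqrt W)$.

This average determines the force on straight line vortices. Each $k_z=yk_F$ is an independent layer with $k=k_F\sqrt{1-y^2}$, and it contributes in proportion to $k^2$. For $k_Fd\gg1$ the integral over $k_z$ averages the phase $\chi$. At $T\gg\omega_0$, eqn.~(\ref{two}) therefore holds per unit length with $\rho_s=k_F^3/3\pi^2$ and
\begin{equation}
\eta_{3D}=1-\frac{12}{\pi^2}\int_0^1(1-y^2)\Big[1-\sqrt{W(y)}\,\Big]\,dy . \label{3d}
\end{equation}

The Berry phase calculation extends to overlapping cores. The Andreev energy of $N$ like vortices vanishes on $N$ curves in the $(\theta,L)$ plane \cite{ms}. Suppose that these are disjoint graphs $L=L_j(\theta)$, with slopes $\omega_j(\theta)=\partial E/\partial L>0$, and that Landau--Zener transitions between them are negligible. Near each curve the Hamiltonian is $\omega_j^{1/2}(L-L_j)\,\omega_j^{1/2}$. Its derivative is $-\omega_j\partial_aL_j$, up to a term $(L-L_j)\partial_a\omega_j$ that is smaller by $1/k\xi$.

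Introduce the angle $\vartheta$ of period $2\pi$ with $d\vartheta\propto d\theta/\omega_j$. In this variable the problem is the case $N=1$ of eqn.~(\ref{main}), where the commutator vanishes and $\partial_\vartheta A_a$ is $\partial_aM$ minus its mean. Summing over the curves gives a result independent of $T$:
\begin{equation}
\Omega_{ab}=\sum_j\frac1{2\pi}\oint A_{ja}\,dA_{jb},\qquad
dA_{ja}=-\partial_aL_j\,d\theta+\frac{d\vartheta}{2\pi}\oint\partial_aL_j\,d\theta . \label{orbit}
\end{equation}
This is the semiclassical Berry curvature \cite{han} of the filled core states. It requires only the zero-energy curves and their slopes, at any overlap. A product of two smooth profiles is even in $\R_1-\R_2$, so $\partial_dL_j=O(d)$ and $\partial_\varphi L_j=O(d^2)$. Hence $\eta=O(d^2/\xi^2)$ as two vortices merge.

When the cores are distinct but $\Gamma\gg1$ for every pair, $\omega_j=\omega_0$ and $L_j(\theta)$ is the $j$th largest of the $\ell_i(\theta)$. The force then depends only on the shape of the cluster. Consider a regular ring of $N\ge2$ vortices, with radius $r$ and orientation $\varphi$. We have $A_{j\varphi}=L_j$ and $\partial_rL_j=L_j/r$, so
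\[
\Omega_{r\varphi}=\frac1r\sum_j\big(\langle L_j^2\rangle-\langle L_j\rangle^2\big),\qquad \sum_j\langle L_j^2\rangle=\frac{Nk^2r^2}{2}.
\]
As $\theta$ varies, $L_j=kr\cos x$ with $x$ uniformly distributed between $(j-1)\pi/N$ and $j\pi/N$. Therefore
\[
\langle L_j\rangle=kr\,\frac{2N}{\pi}\,\sin\frac{\pi}{2N}\,\cos\frac{(2j-1)\pi}{2N}.
\]
The squares of these cosines sum to $N/2$, which gives
\begin{equation}
\frac{\Omega_{r\varphi}}{N\pi\rho_s r}=1-\left[\frac{\sin(\pi/2N)}{\pi/2N}\right]^2 . \label{ring}
\end{equation}
For $N=2$ this reproduces eqn.~(\ref{univ}). For a triangle it is $1-9/\pi^2\approx0.09$.

Our second calculation starts again from eqn.~(\ref{ham}) but does not use eqn.~(\ref{main}). We consider a pair with arbitrary $w_1,w_2=\pm1$. The momentum of core $j$ is ${\bf K}_j=k{\bf n}\,\Pi_j$. We pass to frames moving with the vortices by the transformation $\exp(-i\sum_j{\bf K}_j\cdot\R_j)$, which gives
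\begin{equation}
\tilde H=-\omega_0\sum_jw_j\Pi_jL+\tilde g-\sum_j\dot\R_j\cdot{\bf K}_j,\qquad
\tilde g_{12}=g_{12}\,e^{ik{\bf n}\cdot(\R_1-\R_2)} . \label{mov}
\end{equation}
We second-quantize and normal order with respect to the filled ladders of the uncoupled cores. The components of ${\bf K}_j$ then fail to commute. The only matrix elements of ${\bf n}$ that cross the Fermi level connect $\mu=\pm1/2$, and they give the Schwinger term $[K_{jx},K_{jy}]=i\pi\rho_sw_j$. This is the anomaly behind the single-vortex momentum balance of Refs.~\onlinecite{gai,sto}.

The force on vortex $j$ is ${\bf F}_j=-\partial H/\partial\R_j=w_j\omega_0\,\zz\times{\bf K}_j$, where we neglect the slow derivative of $g$. The Heisenberg equation for ${\bf K}_j$ becomes
\begin{equation}
{\bf F}_j=\pi\rho_sw_j\,\zz\times\dot\R_j+{\bf Q}_j-\dot{\bf K}_j,\qquad {\bf Q}_j=i[\tilde g,{\bf K}_j]. \label{bal}
\end{equation}
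Here ${\bf Q}_1=-{\bf Q}_2$ is the rate at which tunnelling transfers momentum between the cores. For vortices at rest its expectation value is ${\bf Q}_1=-\dd\,\partial_d{\cal E}$, where $\dd$ points along $\R_1-\R_2$ and ${\cal E}(d)$ is the tunnelling energy at fixed occupations. Equation~(\ref{bal}) then shows that each core stores a momentum ${\bf K}_j=-w_j\,\zz\times{\bf Q}_j/\omega_0$.

Slow motion has two effects. First, the stored momentum changes with $d$:
\[
\dot{\bf K}_1=\frac{w_1\,\partial_d^2{\cal E}}{\omega_0}\,(\zz\times\dd)\;\dd\cdot(\dot\R_1-\dot\R_2).
\]
Second, the last term of eqn.~(\ref{mov}) is cancelled if each frame is displaced by a further $\delta\R_j=w_j\,\zz\times\dot\R_j/\omega_0$. The core states therefore behave as if they were centred at $\R_j+\delta\R_j$, and ${\bf Q}_1$ changes by $-\dd\,(\partial_d^2{\cal E})\,\dd\cdot(\delta\R_1-\delta\R_2)$.

There is no other contribution at leading order. The remaining Hamiltonian varies rapidly only through the single phase $kd$, and a single parameter produces no Berry curvature. Terms involving the rotation of $\dd$ are smaller by $1/kd$. The velocity-dependent part of eqn.~(\ref{bal}) is thus
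\begin{equation}
{\bf F}_{nd,1}=\pi\rho_sw_1\,\zz\times\dot\R_1-\frac{\partial_d^2{\cal E}}{\omega_0}
\Big\{\dd\;\dd\cdot\big[\zz\times(w_1\dot\R_1-w_2\dot\R_2)\big]+w_1(\zz\times\dd)\;\dd\cdot(\dot\R_1-\dot\R_2)\Big\}, \label{both}
\end{equation}
and similarly with $1\leftrightarrow2$. The two forces together do no work.

For like vortices the levels are $\omega_0(\mu\pm\lambda)$, with $\lambda$ given by eqn.~(\ref{spec}). The same holds for a vortex and an antivortex, as we now show. Their channels circulate in opposite senses, so each crossing acts as a barrier with the transmission probability $W$ of eqn.~(\ref{lz}). Its transfer matrix has diagonal elements $W^{-1/2}$ and off-diagonal elements of modulus $tW^{-1/2}$. A common transmission phase is excluded by particle--hole symmetry. At energy $\omega_0\epsilon$, the two arcs between the crossings contribute $\exp[i(\pi\epsilon\pm kd)\sigma_3]$. Antiperiodicity requires the product of the four matrices to have trace $-2$, that is,
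\[
\cos2\pi\epsilon+t^2\cos2\chi=-W ,
\]
where again $\chi$ is $kd$ plus a slowly varying phase. This is equivalent to $\cos^2\pi\epsilon=t^2\sin^2\chi$, so $\epsilon=\mu\pm\lambda$.

We can now evaluate $\partial_d{\cal E}=\sum_nf_n\partial_dE_n$, using any smooth energy cutoff deep in the Fermi sea. The occupied weight of the ladder $\pm$ is a constant plus $\pm(s+\lambda)$. The part $s$ comes from the Fermi level and is frozen by assumption (v). The part $\lambda$ comes from levels moving through the cutoff. Hence $\partial_d{\cal E}=2\omega_0(s+\lambda)\,\partial_d\lambda$. Differentiating at fixed $s$ gives
\begin{equation}
\frac{\partial_d^2{\cal E}}{\omega_0}=2k^2\big[\lambda'^2+S(\lambda)\lambda''\big]=\frac{\pi\rho_s}{2}\,(1-\eta), \label{hess}
\end{equation}
with the $\eta$ of eqn.~(\ref{eta}). For $w_1=w_2=w$, the braces in eqn.~(\ref{both}) equal $w\,\zz\times(\dot\R_1-\dot\R_2)$. We recover eqn.~(\ref{two}) for all $t$ and $T$, in agreement with the Berry phase calculation. For $w_1=-w_2$ the mutual force is anisotropic. In particular, when such a pair translates perpendicular to its bond, each member feels $\eta$ times the force (\ref{one}).

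We have extended the microscopic non-dissipative force from one vortex at $T=0$ to clusters of vortices with thermally occupied cores. The force (\ref{one}) survives as a sum rule for like vortices, but it fails for the individual vortices by a fraction of order one when $d\lesssim d_c$. For a pair, the Berry curvature and the momentum balance give the same closed form, and they show that the mutual coefficient is the second derivative of the tunnelling energy divided by $\omega_0$.

Equations~(\ref{main}) and (\ref{exact}) are exact for the core Hamiltonian. Its reduction from the Bogoliubov equation, and the step to eqn.~(\ref{eta}), are quasiclassical expansions whose errors we have estimated by order of magnitude rather than bounded rigorously. The gap function has not been iterated to self-consistency; at $T\ll\omega_0$ the oscillating energy ${\cal E}$ may act back on it. Adiabaticity requires $k|\dot\R_j|\ll\omega_0$, and slower motion still near the $T=0$ peaks. Finally, $d_c/\xi$ grows only logarithmically with $k\xi$. The values (\ref{univ}) and (\ref{ring}) are therefore limits at large $k\xi$, and eqn.~(\ref{orbit}) should be used when the cores overlap appreciably.

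\end{document}
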